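\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Wavelet densities for the Heisenberg group]{Wavelet Densities and Wavelet Sets for the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions occur as the squared Hilbert--Schmidt norm of the Fourier transform of an orthonormal or Parseval wavelet on the Heisenberg group $N$ of dimension $2n+1$. The classification holds for every lattice subgroup, every dilation factor $a>1$, every finite number $L$ of generators, and every invariant subspace of $L^2(N)$, without any band limitation. In the orthonormal case it consists of a dilation equation, a weighted translation equation, and an integrality condition determined by the rational powers of $a$. It extends the characterization of Heisenberg wavelet sets by Currey and Mayeli, which concerns indicator functions. We deduce that $L^2(N)$ has an orthonormal wavelet with $L$ generators if and only if either some positive integer power of $a$ is rational, or $n=1$ and the normalized covolume of the lattice divides $L$.
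\end{abstract}

\maketitle

{\footnotesize Keywords and phrases: \textit{Wavelet, wavelet set, Heisenberg group, Gabor field, orthonormal basis, Parseval frame}}

\section{introduction}

Wavelets on the Heisenberg group $N$ have been constructed both by multiresolution analysis and by the group Fourier transform. In \cite{Lem}, splines yield orthonormal wavelets on stratified groups, with several generators and a dilation that preserves the lattice. In \cite[Chapter 6]{F}, a weighted inequality for the multiplicity function describes the left invariant subspaces that have a Parseval frame of lattice translates, and in \cite{M} a band-limited Parseval wavelet for $L^2(N)$ is obtained. The work closest to ours is that of Currey and Mayeli \cite{CM1}, for the three-dimensional group, the integer lattice and the dilation factor $2$. Their main result \cite[Theorem 4.6]{CM1} says that every Gabor field over a set $I\subset[-1,1]$ is a Parseval wavelet for a multiplicity-one subspace exactly when $I$ is translation congruent with a subset of the unit interval and dilation congruent with the Shannon set. Such wavelets are never orthonormal. Later, an orthonormal basis of translates with spectrum $[-1,1]$ was found in \cite{CM2}, further band-limited Parseval wavelets were constructed in \cite{O1,O2}, and the orthonormality of a given wavelet system was characterized in \cite{AR}. In the three-dimensional multiplicity-one case, a change of variables turns these systems into the composite dilation systems studied in \cite{GLLWW}.

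For the integer lattice, a Gabor field over $I$ corresponds to a function $\psi$ with $\|\hat\psi(\la)\|_{HS}^2=\one_I(\la)$. In this paper we drop the Gabor field hypothesis and find all the functions $s(\la)=\|\hat\psi(\la)\|^2_{HS}$ that come from wavelets. We call them wavelet densities. In the setting of \cite{CM1} the answer is as follows. A function $s\ge0$ is the density of a Parseval wavelet if and only if
$$
\sum_{j\in\Z}s(2^j\la)=1\quad\text{and}\quad
\sum_{k\in\Z}|\la+k|\,\frac{s(\la+k)}{c(\la+k)}\le1,
\quad\text{where } c(\la)=\sum_{j\in\Z}s(4^j\la).
$$
It is the density of an orthonormal wavelet if and only if, in addition, $c$ takes only the values $0$ and $1$ and the inequality is an equality. We prove a classification of this kind in every dimension and for all lattice subgroups, dilation factors, multiplicities and finite numbers of generators (Theorem \ref{main}).

The corresponding statement on $\R$ is false. The average of $|\hat\psi|^2$ for the Shannon and Journ\'e wavelets satisfies the usual dilation and translation equations. Its dimension function is not integer-valued, however, so it comes from no orthonormal wavelet \cite[Chapter 7]{HW}. In the other direction, $\R^n$ has a singly generated orthonormal wavelet for every expansive dilation \cite{DLS}, whereas we shall see that for $n\ge2$ and transcendental $a$ the Heisenberg group has no finitely generated one.

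Section \ref{prelim} sets up the Fourier model of an invariant subspace. In Section \ref{construct} we build wavelets with prescribed density. We partition the Schr\"odinger variable into periodic sets and obtain generators by comparing von Neumann dimensions, a method used for Gabor systems in \cite{Be}. In Section \ref{necessary} we prove that, for any Parseval wavelet, the scales $j$ for which $a^{j/2}$ is rational together give a translation invariant operator (Theorem \ref{rigid}). This is a non-commutative counterpart of the rigidity of irrational dilations found in \cite{CS,Bo}. Along the way we obtain a pointwise Calder\'on formula. For its integrated form see \cite[Theorem 4.2]{CM1}, and for related averaging arguments see \cite{EV}.

Section \ref{final} contains the classification and its consequences. We decide when orthonormal wavelets exist (Theorem \ref{exist}), and we end by recovering and extending the theorem of Currey and Mayeli (Theorem \ref{sets}). Our translation sets are always subgroups, so we do not treat the sets $\alpha\Z\times\beta\Z\times\Z$ with $\alpha\beta\notin\Z$ that also appear in \cite{CM1}. No smoothness is claimed for the wavelets we construct.

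\section{preliminaries}\label{prelim}

Sets and functions are measurable, relations between functions hold almost everywhere, $\N=\{1,2,\dots\}$, and $0/0=0$. The frame operator of a Bessel family $\{f_\iota\}$ is $Sf=\sum_\iota\langle f,f_\iota\rangle f_\iota$. The family is a Parseval frame for a closed subspace exactly when $S$ is the projection onto that subspace.

Let $N=\R^n\times\R^n\times\R$ with the product
$$
xy=(x_1+y_1,\ x_2+y_2,\ x_3+y_3+x_1\cdot y_2),
$$
and identify its center $Z$ with $\R$. Then $xy=yx\,(0,0,\omega(x,y))$, where $\omega(x,y)=x_1\cdot y_2-y_1\cdot x_2$. The dilations are $\delta_bx=(b^{1/2}x_1,b^{1/2}x_2,bx_3)$ for $b>0$. We fix $a>1$ and define the subgroup
$$
J=\{j\in\Z: a^{j/2}\in\Q\}.
$$
Thus $J=2\Z$ for $a=2$, and $J=\{0\}$ exactly when no positive integer power of $a$ is rational.

Let $\Gamma$ be a lattice, that is, a discrete cocompact subgroup of $N$. It meets $Z$ in a lattice and projects onto a lattice $\bar\Gamma$ in $N/Z=\R^{2n}$ \cite[Chapter 5]{CG}. After applying a dilation, \emph{we assume that $\Gamma\cap Z=\Z$}. Then $\omega$ is integer-valued on $\Gamma$. The covolume $\kappa$ of $\Gamma$ equals that of $\bar\Gamma$, and is a positive integer because it is the absolute value of the Pfaffian of an integer matrix. For the integer lattice, $\kappa=1$.

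Let $\ell:\R^n\to\R$ be the first coordinate. Symplectic maps act transitively on the non-zero linear functionals on $\R^{2n}$. They induce automorphisms of $N$ that fix $Z$ and commute with dilations, and these do not change the multiplicities and densities defined below. So we may also assume that $\{\ell(x_1):x\in\Gamma\}=\Z$.

For $\la\in\La=\R\setminus\{0\}$, the Schr\"odinger representation on $L^2(\R^n)$ is
$$
\pi_\la(x)f(t)=e^{2\pi i\la(x_3-x_2\cdot t)}f(t-x_1).
$$
The Fourier transform is $\hat\phi(\la)=\int\phi(x)\pi_\la(x)\,dx$, and the Plancherel measure is $|\la|^nd\la$. On $L^2(N)$ put $T_x\phi=\phi(x^{-1}\cdot)$ and $D\phi=a^{-(n+1)/2}\phi\circ\delta_a^{-1}$, so that $DT_xD^{-1}=T_{\delta_ax}$. A closed subspace $\cH$ is \emph{invariant} if it is preserved by $D^{\pm1}$ and by every $T_x$. The projection onto $\cH$ then has the form $\hat\phi(\la)\mapsto\hat\phi(\la)\hat P_\la$ for a field of projections $\hat P_\la$ (see \cite{F} or \cite[Section 2]{CM1}). We call $m(\la)=\operatorname{rank}\hat P_\la$ the \emph{multiplicity} of $\cH$.

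With $Cf(t)=a^{n/4}f(a^{1/2}t)$ we have $\widehat{D\phi}(\la)=a^{(n+1)/2}C^{-1}\hat\phi(a\la)C$. Hence $\hat P_{a\la}=C\hat P_\la C^{-1}$ and $m(a\la)=m(\la)$. Choose measurable orthonormal bases $\{e_i(\la)\}_{i\le m(\la)}$ of the ranges of $\hat P_\la$ for $\la$ in
$$
\Delta=\{\la:1\le|\la|<a\},
$$
and extend them by $e_i(a\la)=Ce_i(\la)$. Let $\cK_\la\subset\ell^2(\N)$ consist of the sequences that vanish for $i>m(\la)$. The map $\phi\mapsto(\hat\phi(\la)e_i(\la))_i$ identifies $\cH$ with
$$
\cH_m=\{f\in L^2(\La\times\R^n,|\la|^nd\la\,dt;\ \ell^2(\N)):\ f(\la,t)\in\cK_\la\},
$$
and in this model
$$
T_xf(\la,\cdot)=\pi_\la(x)f(\la,\cdot),\qquad Df(\la,t)=a^{(n+2)/4}f(a\la,a^{-1/2}t).
$$
In particular $L^2(N)=\cH_\infty$, and $\cH_1=L^2(\La\times\R^n)$ is the model used in \cite{CM1}.

\begin{definition}
Let $L\in\N$. A family $g=\{g_1,\dots,g_L\}\subset\cH_m$ is a Parseval (orthonormal) $L$-wavelet if $\{D^jT_\gamma g_\nu:j\in\Z,\ \gamma\in\Gamma,\ \nu\le L\}$ is a Parseval frame (orthonormal basis) for $\cH_m$. If $L=1$ we simply call it a wavelet. The density of a countable family $g=\{g_\nu\}$ is
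$$
s_g(\la)=\kappa^{-1}\sum_\nu\|g_\nu(\la,\cdot)\|^2,
$$
and its spectrum is the set $\{s_g>0\}$.
\end{definition}

If $g_\nu$ corresponds to $\psi_\nu\in\cH$, then $s_g(\la)=\kappa^{-1}\sum_\nu\|\hat\psi_\nu(\la)\|_{HS}^2$. For a function $s\ge0$ we write
$$
\cD s(\la)=\sum_{j\in\Z}s(a^j\la),\qquad \cD_Js(\la)=\sum_{j\in J}s(a^j\la),
$$
$$
\cP s(\la)=\kappa\sum_{k\in\Z}|\la+k|^ns(\la+k).
$$
For $B\subset[0,1)$ let $z_B$ denote multiplication by $\one_{B+\Z}(\la)$. Then
\begin{equation}\label{per}
\int_B\cP s_g=\sum_\nu\|z_Bg_\nu\|^2 .
\end{equation}
Integrals over $N/\Gamma$ are taken with respect to the invariant probability measure.

\begin{lemma}\label{avg}
Let $g=\{g_\nu\}\subset\cH_m$ be countable, and suppose that $\{T_\gamma g_\nu\}$ is a Bessel family with frame operator $S$. For a.e.\ $\la$ the formula
$$
\langle G(\la)v,v\rangle=\kappa^{-1}\sum_\nu\int_{\R^n}|\langle v,g_\nu(\la,t)\rangle|^2dt
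$$
defines a bounded positive operator on $\cK_\la$ with trace $s_g(\la)$. If $G$ acts on $\cH_m$ by multiplication, then
\begin{equation}\label{avgeq}
\int_{N/\Gamma}\langle ST_x^{-1}f,T_x^{-1}f\rangle\,dx=\langle Gf,f\rangle,\qquad f\in\cH_m.
\end{equation}
In particular, if $S$ is multiplication by an operator-valued function $S(\la,\ell(t))$ that is $1$-periodic in its second variable, then $G(\la)=\int_0^1S(\la,u)\,du$.
\end{lemma}

\begin{proof}
The left side of \eqref{avgeq} equals $\kappa^{-1}\sum_\nu\int_N|\langle f,T_xg_\nu\rangle|^2dx$. Fix $x_1$ and use the coordinates $(-\la t,\la)$, in which $|\la|^nd\la\,dt$ becomes Lebesgue measure. As a function of $(x_2,x_3)$, $\langle f,T_xg_\nu\rangle$ is then the Euclidean Fourier transform of the integrable function $\langle f(\la,t),g_\nu(\la,t-x_1)\rangle$. Plancherel's theorem, followed by integration in $x_1$, gives \eqref{avgeq} as an identity of quadratic forms. Localizing in $\la$ shows that $G(\la)\le\|S\|$, and the trace formula is immediate. For the last assertion, $T_xST_x^{-1}$ is multiplication by $S(\la,\ell(t)-\ell(x_1))$, and $\ell(x_1)$ is uniformly distributed modulo $1$ on $N/\Gamma$.
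\end{proof}

We shall use two further results. Call a countable family $(c_\iota)$ in $[0,1]$ a \emph{Kadison family} if the sums
$$
A=\sum_{c_\iota<1/2}c_\iota,\qquad B=\sum_{c_\iota\ge1/2}(1-c_\iota)
$$
satisfy $A+B=\infty$ or $A-B\in\Z$. This is automatic if every $c_\iota$ is $0$ or $1$, or if $\sum c_\iota$ is a finite integer. Kadison's theorem \cite{Ka} says that these families are precisely the diagonals of orthogonal projections. Equivalently, they are the families $(\|v_\iota\|^2)$ where $\{v_\iota\}$ is a Parseval frame for a Hilbert space, whose dimension is then $\sum c_\iota$.

The second result is the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}: if $Y$ is a Polish space and a Borel subset of $\Delta\times Y$ has non-empty sections over almost every $\la$, then it has a Lebesgue measurable selector. Before applying it we change our data on a null set so that they are Borel.

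\section{Periodic sets, translation systems, and wavelet systems}\label{construct}

We first find generators for the translation invariant subspaces cut out by periodic sets. By a field of periodic sets we mean a family of $1$-periodic sets $E(\la)\subset\R$ such that $\one_{E(\la)}(u)$ is jointly measurable. Its density is $|E(\la)\cap[0,1]|$.

\begin{lemma}\label{dim}
Let $E_i(\la)$, $i\in\N$, be fields of periodic sets with densities $\sigma_i$, and let $P$ be the projection on $\cH_\infty$ that multiplies the $i$-th coordinate by $\one_{E_i(\la)}(\ell(t))$. If $\cP(\sum_i\sigma_i)\le L$, then there are $h_1,\dots,h_L$ such that $\{T_\gamma h_\nu\}$ is a Parseval frame for the range of $P$.
\end{lemma}

\begin{proof}
Identify $\cH_\infty$ with $L^2(N)$, and let $\{\epsilon_\nu\}_{\nu\in\N}$ be an orthonormal basis for the functions supported in a fundamental domain of $\Gamma\backslash N$. Then $\{T_\gamma\epsilon_\nu\}$ is an orthonormal basis for $L^2(N)$. The commutant $\mathcal M$ of $T(\Gamma)$ is the tensor product of the right group von Neumann algebra of $\Gamma$ with $B(\ell^2)$. It contains $P$, and it carries the faithful normal trace $\Tr A=\sum_\nu\langle A\epsilon_\nu,\epsilon_\nu\rangle$.

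The center of $\mathcal M$ is the center of $T(\Gamma)''$. The Fourier coefficients of a central element are square summable and constant on conjugacy classes, and every element of $\Gamma\setminus Z$ has an infinite class. So the center is generated by $T_{(0,0,1)}$, and the central projections are the operators $z_B$.

The family $\{T_\gamma P\epsilon_\nu\}$ has frame operator $P$, so by Lemma \ref{avg} the density of $\{P\epsilon_\nu\}$ is $\sum_i\sigma_i$. Let $Q\in\mathcal M$ be the projection onto the closed span of $\{T_\gamma\epsilon_\nu:\nu\le L\}$. The central translates of $\epsilon_\nu$ are orthonormal, so $\|z_B\epsilon_\nu\|^2=|B|$. By \eqref{per},
$$
\Tr(z_BP)=\int_B\cP\Bigl(\sum_i\sigma_i\Bigr)\le L|B|=\Tr(z_BQ).
$$
The comparison theorem \cite[Theorem V.1.8]{Ta} gives a central projection $z$ with $zP\precsim zQ$ and $(1-z)Q\sim P'\le(1-z)P$. The inequality above and the faithfulness of the trace force $P'=(1-z)P$. Hence there is a partial isometry $U\in\mathcal M$ with $UU^*=P$ and $U^*U\le Q$. Take $h_\nu=U\epsilon_\nu$ for $\nu\le L$. The frame operator of $\{T_\gamma h_\nu\}$ is $UQU^*=P$.
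\end{proof}

Next we show that commensurable scales can share the line in any prescribed proportions.

\begin{lemma}\label{partition}
Let $\sigma\ge0$, and suppose that $\cD_J\sigma$ takes only the values $0$ and $1$. Then there is a field of periodic sets $E(\la)$ with density $\sigma$ such that
$$
\sum_{j\in J}\one_{E(a^j\la)}(a^{-j/2}u)=\cD_J\sigma(\la)\quad\text{for a.e. }(\la,u).
$$
\end{lemma}

\begin{proof}
If $J=\{0\}$, take $E(\la)=\R$ or $\emptyset$. Otherwise write $J=d\Z$ and $a^{d/2}=p/q$ with positive integers $d,p,q$, and put $b=pq\ge2$. List $J$ as $j_0,j_1,\dots$ with $|j_k|\le dk$. Choose disjoint infinite sets $A_k\subset\{k+1,k+2,\dots\}$ for $k\ge0$. Let $U_k(u)\in[0,1]$ be the number whose digits in base $b$ are those digits of the fractional part of $u$ that occupy the positions in $A_k$. On $[0,1)$ the $U_k$ are independent and uniformly distributed, and $U_k$ has period $b^{-k}$.

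It suffices to define $E(a^j\la)$ for $j\in J$ and $1\le|\la|<a^d$, and to verify the identity for such $\la$. If $\cD_J\sigma(\la)=0$, take empty sets. Otherwise put
$$
\Sigma_k=\sum_{l\le k}\sigma(a^{j_l}\la),\qquad \theta_k=\sigma(a^{j_k}\la)/\Sigma_k,
$$
$$
F_k=\{u:\ U_k(u)<\theta_k,\ \ U_l(u)\ge\theta_l\text{ for all }l>k\}.
$$
The sets $F_k$ are disjoint, and $F_k$ has period $b^{-k}$. If $\Sigma_k=0$ then $F_k$ is empty. If $\Sigma_k>0$ then, since $\Sigma_l\to1$,
$$
|F_k\cap[0,1]|=\theta_k\prod_{l>k}\frac{\Sigma_{l-1}}{\Sigma_l}=\theta_k\Sigma_k=\sigma(a^{j_k}\la).
$$
These numbers add up to $1$, so the $F_k$ partition $\R$ up to a null set. Set $E(a^{j_k}\la)=a^{-j_k/2}F_k$. This set is $1$-periodic because $a^{j_k/2}\in b^{-k}\Z$, and it has the same density as $F_k$. The formulas are jointly measurable in $(\la,u)$.
\end{proof}

The following notion is needed to treat all multiplicities at once.

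\begin{definition}
A splitting of $s:\La\to[0,\infty)$ is a decomposition $s=\sum_{i\in\N}s_i$ with $s_i\ge0$ such that the functions $c_i=\cD_Js_i$ are at most $1$ and, for a.e.\ $\la$, the numbers $c_i(a^j\la)$, $i\in\N$, $j\in\Z/J$, form a Kadison family. The rank of the splitting is the function $\sum_is_i/c_i$.
\end{definition}

The rank is always at least $s$. Splittings can be produced by \emph{cutting}. Given a sequence of finite non-negative masses whose sum is infinite or a multiple of $c>0$, lay them end to end as intervals in $[0,\infty)$ and cut at the multiples of $c$. This writes the sequence as a sum of sequences of total mass $c$. Cutting with $c=1$ along each orbit $\{a^j\la:j\in J\}$, in an order fixed by a measurable choice of base point, shows that
\begin{equation}\label{cut}
\text{if $\cD_Js$ has values in $\{0,1,\dots,\infty\}$, then $s$ has a splitting of rank $s$.}
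\end{equation}

\begin{prop}\label{suff}
Suppose that $\cD s=m$ and that $s$ has a splitting whose rank $r$ satisfies $\cP r\le L$. Then $s$ is the density of a Parseval $L$-wavelet for $\cH_m$.
\end{prop}

\begin{proof}
Put $\sigma_i=s_i/c_i$, so that $\cD_J\sigma_i=\one_{\{c_i>0\}}$. Let $E_i(\la)$ be given by Lemma \ref{partition}, and let $P$ and $h_1,\dots,h_L$ be given by Lemma \ref{dim}.

For $\la\in\Delta$ the Kadison family $c_i(a^j\la)$ has sum $\cD s(\la)=\dim\cK_\la$. By Kadison's theorem and measurable selection, there are measurable vectors $v_{i,j}(\la)$, $i\in\N$, $j\in\Z/J$, that form a Parseval frame for $\cK_\la$ and have these squared norms. Set $v_i(a^j\la)=v_{i,j+J}(\la)$ for $j\in\Z$. Then for a.e.\ $\la\in\La$ we have $\|v_i(\la)\|^2=c_i(\la)$ and $v_i(a^j\la)=v_i(\la)$ for $j\in J$, and $\{v_i(a^j\la):i\in\N,\ j\in\Z/J\}$ is a Parseval frame for $\cK_\la$.

Define a contraction $W:\cH_\infty\to\cH_m$ by $Wf(\la,t)=\sum_if(\la,t)_i\,v_i(\la)$. It commutes with every $T_x$. Let $g_\nu=Wh_\nu$. The frame operator of $\{T_\gamma g_\nu\}$ is $WPW^*$, which is multiplication by
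$$
\sum_i\one_{E_i(\la)}(\ell(t))\,\langle\,\cdot\,,v_i(\la)\rangle v_i(\la).
$$
By Lemma \ref{avg}, $s_g=\sum_i\sigma_ic_i=s$. Moreover, $\sum_{\gamma,\nu}|\langle f,D^jT_\gamma g_\nu\rangle|^2$ equals
$$
\iint\sum_i\one_{E_i(a^j\la)}(a^{-j/2}\ell(t))\,|\langle f(\la,t),v_i(a^j\la)\rangle|^2\,dt\,|\la|^nd\la .
$$
Summing over $j$ in a coset of $J$ removes the indicator function, by Lemma \ref{partition}. Summing then over $i$ and over the cosets gives $\|f\|^2$.
\end{proof}

\section{Necessary conditions for wavelet generators}\label{necessary}

Throughout this section $g$ is a Parseval $L$-wavelet for $\cH_m$ with density $s$. Let $S_0$ be the frame operator of $\{T_\gamma g_\nu\}$, and let $G$ be as in Lemma \ref{avg}. Put $S_j=D^jS_0D^{-j}$ and $\Gamma_j=\delta_{a^j}\Gamma$. For $f\in\cH_m$ define
$$
w_j(x)=\langle S_jT_x^{-1}f,T_x^{-1}f\rangle .
$$
This is a continuous non-negative function on $N/\Gamma_j$. The Parseval property and \eqref{avgeq} give
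\begin{equation}\label{wj}
\sum_jw_j(x)=\|f\|^2,\qquad \bar w_j:=\int_{N/\Gamma_j}w_j=\langle G(a^j\cdot)f,f\rangle .
\end{equation}
Let $K_R=\delta_R([-1,1]^{2n+1})$, and let $A_R(w)$ be the average of $w$ over $K_R$.

\begin{lemma}\label{calderon}
For a.e.\ $\la$, $\sum_{j\in\Z}G(a^j\la)$ is the identity on $\cK_\la$. In particular $\cD s=m$, and $\sum_j\bar w_j=\|f\|^2$ for every $f$.
\end{lemma}

\begin{proof}
For a continuous function $w$ on $N/\Gamma$ we have $A_R(w)=\int_{N/\Gamma}\eta_Rw$, where $\eta_R(y)=\kappa\,\#(y\Gamma\cap K_R)/|K_R|$. The set $y\Gamma$ projects onto a translate of $\bar\Gamma$, and each of its fibers is a translate of $\Z$. Hence $\eta_R\to1$ uniformly as $R\to\infty$, and $\eta_R\le C_1(1+R^{-n-1})$ for all $R>0$. Since $A_R(w_j)=A_{Ra^{-j}}(w_j\circ\delta_{a^j})$, we get $A_R(w_j)\to\bar w_j$ and
$$
A_R(w_j)\le C_1(1+a^{j(n+1)})\,\bar w_j\qquad(R\ge1).
$$
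As $\sum_jA_R(w_j)=\|f\|^2$, Fatou's lemma gives $\sum_j\bar w_j\le\|f\|^2$.

Now suppose that $\|f(\la,\cdot)\|^2$ is bounded by $C_2$ and vanishes off a compact set $E\subset\La$. Since $\|G(\la)\|\le s(\la)$,
$$
\sum_ja^{j(n+1)}\bar w_j\le C_2\sum_j\int_{a^jE}s(\la)|\la|^nd\la<\infty,
$$
because the sets $a^jE$ have bounded overlap and the $g_\nu$ are square integrable. Dominated convergence gives $\sum_j\bar w_j=\|f\|^2$ for such $f$. These $f$ are dense, so the operator identity follows from \eqref{wj}. Taking traces gives $\cD s=m$.
\end{proof}

Since $\delta_R^{-1}x$ tends to the identity, the sets $K_R$ are asymptotically invariant under both left and right translations. A limit of $A_R$ along an ultrafilter is therefore a two-sided invariant mean on the bounded continuous functions on $N$. The next lemma is an instance of the principle that the ergodic properties of a nilmanifold are decided on its horizontal torus \cite{Pa}. We give a direct proof.

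\begin{lemma}\label{indep}
Let $M$ be a two-sided invariant mean, and let $u\in C(N/\Gamma_j)$ and $v\in C(N/\Gamma_{j'})$ with $j'-j\notin J$. Then $M(u\bar v)=M(u)\overline{M(v)}$.
\end{lemma}

\begin{proof}
Composing with a dilation, we may take $j=0$. Then $r=a^{j'/2}$ is irrational. By Fej\'er's theorem in the central variable, we may assume that $u(xz)=e^{2\pi ikz}u(x)$ and $v(xz)=e^{2\pi ik'z}v(x)$ for $z\in Z$. If $k\ne k'$, both sides vanish by invariance. If $k=k'=0$, we may further assume that $u$ and $v$ are characters of $\R^{2n}$, trivial on $\bar\Gamma$ and on $r\bar\Gamma$ respectively. As $\bar\Gamma+r\bar\Gamma$ is dense, $u\bar v$ is trivial only if $u$ and $v$ both are, and the assertion follows.

Finally let $k=k'\ne0$, so that $k\in\Z$ and $M(u)=0$. Choose $\gamma,\gamma'\in\Gamma$ with $p=\omega(\gamma',\gamma)\ne0$. Put $\eta=\delta_{a^{j'}}\gamma'\in\Gamma_{j'}$ and $v_l(x)=v(x\gamma^l)$ for $l\in\Z$. The commutation relation gives
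$$
v_l(x\eta)=v(x\eta\gamma^l)=e^{2\pi iklpr}\,v_l(x).
$$
These eigenvalues are distinct. By right invariance, the $v_l$ are therefore mutually orthogonal for the form $M(\varphi\bar\psi)$, and they all have the same norm. Right invariance also gives $M(u\bar v_l)=M(u\bar v)$ for every $l$. Bessel's inequality forces $M(u\bar v)=0$.
\end{proof}

\begin{thm}\label{rigid}
The operator $\sum_{j\in J}S_j$ is multiplication by $\Theta(\la)=\sum_{j\in J}G(a^j\la)$.
\end{thm}

\begin{proof}
The left action of $N$ on $N/\Gamma_j$ is distal. Indeed, it is isometric on the torus $N/Z\Gamma_j$, and two points in the same fiber differ by a central element, which commutes with the action. So the diagonal action on the compact space $\prod_jN/\Gamma_j$ is distal. Every orbit closure in a compact distal flow is minimal \cite[Chapter 5]{Au}. In particular the orbit closure $Y$ of $y_0=(\Gamma_j)_j$ is minimal. A two-sided invariant mean induces an invariant probability measure $\mu$ on $Y$, and by minimality $\mu$ has full support.

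Regard the $w_j$ as continuous functions on $Y$. Then $\int w_j\,d\mu=\bar w_j$. By continuity of the finite partial sums, $\sum_jw_j\le\|f\|^2$ on $Y$. By Lemma \ref{calderon}, equality holds $\mu$-a.e.

For a coset $X\in\Z/J$ put $w_X=\sum_{j\in X}w_j$ and $\bar w_X=\sum_{j\in X}\bar w_j$. Lemma \ref{indep} and monotone convergence show that $w_X$ is uncorrelated with $\sum_{j\notin X}w_j$, which equals $\|f\|^2-w_X$ a.e. Thus $w_X$ has variance zero, and $w_X=\bar w_X$ a.e. The finite partial sums of $w_X$ are continuous and $\mu$ has full support, so $w_X\le\bar w_X$ everywhere on $Y$. But
$$
\sum_Xw_X(y_0)=\|f\|^2=\sum_X\bar w_X,
$$
so $w_X(y_0)=\bar w_X$ for every $X$. For $X=J$ this says that $\sum_{j\in J}\langle S_jf,f\rangle=\langle\Theta f,f\rangle$.
\end{proof}

Note that $0\le G\le\Theta\le1$, that $\tr\Theta=\cD_Js$, and that $\Theta(a^j\la)=\Theta(\la)$ for $j\in J$. Define
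$$
\rho(\la)=\sup_{\varepsilon>0}\ \tr\bigl((\Theta(\la)+\varepsilon)^{-1}G(\la)\bigr).
$$
If $m\le1$, then $\rho=s/\cD_Js$.

\begin{prop}\label{nec}
We have $\cP\rho\le L$, and $s$ has a splitting of rank at most $\rho$.
\end{prop}

\begin{proof}
Put $g_\nu^\varepsilon=(\Theta+\varepsilon)^{-1/2}g_\nu$. This family has density $\tr((\Theta+\varepsilon)^{-1}G)$. The operator $\Theta$ commutes with translations, and $S_0\le\Theta$ by Theorem \ref{rigid}. Hence $\{T_\gamma g^\varepsilon_\nu\}$ has Bessel bound $1$. Expanding $\one_B$ in a Fourier series, we get
$$
\|z_Bg_\nu^\varepsilon\|^2=\Bigl\|\sum_{k\in\Z}\widehat{\one_B}(k)\,T_{(0,0,k)}g_\nu^\varepsilon\Bigr\|^2\le|B|.
$$
Now \eqref{per} and monotone convergence give $\cP\rho\le L$.

To find the splitting, fix $\la\in\Delta$ outside a null set. The orbit $\{a^j\la:j\in\Z\}$ is a union of $J$-orbits $O$, and $\Theta$ is constant on each of them. On a given $O$, choose an orthonormal basis of eigenvectors for the span of the eigenspaces of $\Theta$ with positive eigenvalues. If $e$ is such a vector, with eigenvalue $t_e$, take as one piece the function $s_e=\langle Ge,e\rangle$ on $O$. Its total mass is $\langle\Theta e,e\rangle=t_e$.

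If $\Theta$ has a non-zero continuous part, choose $t_0\in(0,1)$ such that the spectral projection $Q'$ of that part for $(0,t_0]$ is non-zero. Let $Q''$ be its spectral projection for $(t_0,1]$. A trace class positive operator has no continuous part, so $\tr(Q'\Theta)=\infty$ and $\tr(Q''\Theta)\in\{0,\infty\}$. These are the total masses on $O$ of $s'=\tr(Q'G)$ and $s''=\tr(Q''G)$. Cut $s'$ into infinitely many pieces of mass $t_0$, and cut $s''$ into pieces of mass $1$. If there is no continuous part, put $s'=s''=0$ and $t_0=1$.

Since $G\le\Theta$, the pieces add up to $s$ on $O$. By the functional calculus, their rank satisfies
$$
\sum_e s_e/t_e+s'/t_0+s''\le\rho .
$$
It remains to check Kadison's condition. If a continuous part occurs for some $O$, then one mass $t_0\in(0,1)$ occurs infinitely often, and the condition holds. If not, Lemma \ref{calderon} shows that the vectors $t_e^{1/2}e$ from all the $J$-orbits form a Parseval frame for $\cK_\la$, and the condition holds by Kadison's theorem.

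Number the pieces on each $O$ by $\N$, adding zero pieces if necessary. We have shown that for a.e.\ $\la\in\Delta$ there is an array $(s_i(a^j\la))_{i\in\N,j\in\Z}$ with the required properties. These properties are Borel conditions on $\la$ and the array, so measurable selection completes the proof.
\end{proof}

\section{Wavelet densities and wavelet sets}\label{final}

We can now state the classification.

\begin{thm}\label{main}
Let $\cH\subset L^2(N)$ be an invariant subspace with multiplicity $m$, let $L\in\N$, and let $s:\La\to[0,\infty)$.

\smallskip\noindent
(a) The function $s$ is the density of an orthonormal $L$-wavelet for $\cH$ if and only if
$$
\cD s=m,\qquad \cP s=L,\qquad \cD_Js\in\{0,1,2,\dots,\infty\}.
$$

\smallskip\noindent
(b) It is the density of a Parseval $L$-wavelet for $\cH$ if and only if $\cD s=m$ and $s$ has a splitting whose rank $r$ satisfies $\cP r\le L$.

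\smallskip\noindent
(c) In (b), the condition on splittings can be replaced by $\cP(s/\cD_Js)\le L$ when $m\le1$, and by $\cP s\le L$ when $a^{1/2}$ is rational.
\end{thm}

\begin{proof}
Part (b) is the combination of Proposition \ref{suff}, Lemma \ref{calderon} and Proposition \ref{nec}.

For (c), let $m\le1$. The stated condition is necessary by Proposition \ref{nec}, since $\rho=s/\cD_Js$. It is sufficient because $s=s+0+\cdots$ is a splitting when $\cD s\le 1$ is integer-valued. If $a^{1/2}$ is rational, then $\cD_Js=\cD s=m$. So \eqref{cut} gives a splitting of rank $s$, which is the least possible rank.

For (a), note that the generators of a Parseval wavelet have norm at most $1$, and that the wavelet is orthonormal exactly when they all have norm $1$. By \eqref{per} this means that $\int_0^1\cP s=L$. Since $\cP s\le L$ by (b), it is equivalent to $\cP s=L$. If the three conditions hold, then \eqref{cut} and (b) give a Parseval wavelet with density $s$, and it is orthonormal. Conversely, for an orthonormal wavelet $\sum_{j\in J}S_j$ is a projection. By Theorem \ref{rigid}, $\Theta(\la)$ is a projection for a.e.\ $\la$, so $\cD_Js=\tr\Theta$ is an integer or $\infty$.
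\end{proof}

A set is the spectrum of a wavelet exactly when it is the set $\{s>0\}$ for a solution $s$ of the conditions above. In the following cases this can be read directly from the set.

\begin{cor}
Let $I\subset\La$.

\smallskip\noindent
(a) If $\kappa=1$ and $I\subset[-1,1]$, then $I$ is the spectrum of a Parseval wavelet for $\cH_1$ if and only if $\bigcup_ja^jI=\La$.

\smallskip\noindent
(b) If $J=\{0\}$, then $I$ is the spectrum of a Parseval $L$-wavelet for $\cH_1$ if and only if $\bigcup_ja^jI=\La$ and $\cP\one_I\le L$.
\end{cor}

\begin{proof}
The equation $\cD s=1$ forces the dilates of $\{s>0\}$ to cover $\La$. Conversely, if the dilates of $I$ cover $\La$, then $s=s_0/\cD s_0$ with $s_0=\min(|\la|,|\la|^{-1})\one_I$ satisfies $\cD s=1$ and $\{s>0\}=I$. For every such $s$ we have $s/\cD_Js\le\one_I$, with equality if $J=\{0\}$. In case (a), $\cP\one_I(\theta)\le\theta^n+(1-\theta)^n\le1$ for $0<\theta<1$. Now apply Theorem \ref{main}(c).
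\end{proof}

We turn to the existence of orthonormal wavelets.

\begin{thm}\label{exist}
Let $L\in\N$.

\smallskip\noindent
(a) If some positive integer power of $a$ is rational, then every non-zero invariant subspace of $L^2(N)$ has an orthonormal $L$-wavelet.

\smallskip\noindent
(b) Suppose that no such power is rational. If a non-zero invariant subspace has an orthonormal $L$-wavelet, then $n=1$ and $\kappa$ divides $L$. Conversely, if $n=1$ and $\kappa$ divides $L$, then $L^2(N)$ has one.

\smallskip\noindent
(c) If no such power is rational, $n=1$ and $L=\kappa$, then every orthonormal $L$-wavelet has density $\one_{[-1,1]}$, and one exists for $\cH_m$ if and only if $m=\infty$ a.e.
\end{thm}

\begin{proof}
(a) We use a weighted form of the Cantor--Bernstein argument familiar from the construction of wavelet sets (compare \cite{DLS}). Write $J=d\Z$ with $d\ge1$, and put $b=a^d$ and
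$$
F=\{m>0\}\cap\bigcup_{j\in J}a^j\Delta .
$$
Then $|F|>0$ and $bF=F$. It suffices to find $s\ge0$ with $\cD_Js=m\one_F$ and $\cP s=L$, since the first equation implies $\cD s=m$.

We begin by solving each equation separately. Let $\varepsilon=1/(2\kappa)$, let $p_i$ be the indicator function of
$$
F\cap\{m\ge i\}\cap\{b^{-i}\varepsilon\le|\la|<b^{1-i}\varepsilon\},
$$
and put $p=\sum_{i\ge1}p_i$. Then $\cD_Jp=m\one_F$, $\cD_Jp_1=\one_F$ and $\cP p\le\kappa\varepsilon^n\le1$.

If $\la_0\neq0$ is a density point of $F$, then the measure of $F\cap[b^k\la_0,b^k\la_0+1]$ tends to $1$ as $k\to\infty$. So for every $R$ the integer translates of $F\cap\{|\la|\ge R\}$ cover $\R$, and this set has a subset $A$ whose integer translates tile $\R$. Put $q=\kappa^{-1}|\la|^{-n}\one_A$. Then $\cP q=1$, and for large $R$,
$$
\cD_Jq\le R^{-n}(1-a^{-n})^{-1}\one_F\le L^{-1}\one_F .
$$

For a $1$-periodic function $u$ with $0\le u\le L$, define
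$$
\Phi(u)=L-\cP p+\cP\bigl(p_1\,\cD_J(uq)\bigr).
$$
The map $\Phi$ preserves order, and $0\le\Phi(u)\le L$. By monotone convergence, the iterates $\Phi^k(0)$ increase to a fixed point $u$. The function
$$
s=uq+p-p_1\,\cD_J(uq)
$$
is non-negative, and it satisfies $\cD_Js=m\one_F$ and $\cP s=u+L-\Phi(u)=L$.

(b) Here $J=\{0\}$, so the density $s$ of an orthonormal wavelet is integer-valued. Choose a transcendental $\theta\in(0,1)$ with $\cP s(\theta)=L$ such that all the numbers $m_k=s(\theta+k)$ are integers. Only finitely many of them are non-zero, and not all vanish. The polynomial
$$
\Pi(X)=\sum_{k\ge0}m_k(k+X)^n+\sum_{k<0}m_k(|k|-X)^n
$$
has integer coefficients and $\Pi(\theta)=L/\kappa$. It is therefore constant. If $n\ge2$ it is also strictly convex on $(0,1)$, which is impossible. So $n=1$, and
\begin{equation}\label{moments}
\sum_{k\ge0}m_k=\sum_{k<0}m_k,\qquad \sum_k|k|\,m_k=L/\kappa .
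\end{equation}
In particular $\kappa$ divides $L$. Conversely, if $n=1$ and $\kappa$ divides $L$, then $s=(L/\kappa)\one_{[-1,1]}$ is integer-valued, $\cP s=L$ and $\cD s=\infty$.

(c) If $L=\kappa$, the only solution of \eqref{moments} is $m_0=m_{-1}=1$ with all other $m_k=0$. This applies to a.e.\ $\theta$, so $s=\one_{[-1,1]}$ and $m=\cD s=\infty$. The converse follows from Theorem \ref{main}(a).
\end{proof}

For $n=\kappa=L=1$, a wavelet for $L^2(N)$ with density $\one_{[-1,1]}$ can also be assembled from the explicit basis of translates in \cite{CM2}. The theorem shows that the space $L^2(\La\times\R)$ of \cite{CM1} has an orthonormal wavelet for the integer lattice if and only if some positive integer power of $a$ is rational. In particular it has one for $a=2$.

Finally we return to Gabor fields. Following \cite{CM1}, a function $g\in L^2(I\times\R^n)\subset\cH_1$ is a \emph{Gabor field over $I$} if, for a.e.\ $\la\in I$, the family $\{|\la|^{n/2}\pi_\la(\gamma)g(\la,\cdot)\}$ is a Parseval frame for $L^2(\R^n)$. Here $\gamma$ runs through a set $\Gamma'$ of representatives for $\Gamma/(\Gamma\cap Z)$. If the integer translates of $I$ are disjoint, Parseval's identity in the central variable gives
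$$
\sum_{\gamma\in\Gamma}|\langle f,T_\gamma g\rangle|^2=\int_I\sum_{\gamma\in\Gamma'}\bigl|\langle f(\la,\cdot),|\la|^{n/2}\pi_\la(\gamma)g(\la,\cdot)\rangle\bigr|^2\,|\la|^nd\la .
$$
Localizing in $\la$, as in \cite[Proposition 3.3]{CM1}, we see that for such $I$:
\begin{itemize}
\item[$(*)$] $g$ is a Gabor field over $I$ if and only if $\{T_\gamma g\}$ is a Parseval frame for $L^2(I\times\R^n)$.
\end{itemize}
For general $I$, apply $(*)$ to the sets $I\cap[k,k+1)$. Lemma \ref{avg} then shows that a Gabor field over $I$ has density $\one_I$. The bound $\|z_Bg\|^2\le|B|$ for a Parseval generator forces $\kappa|\la|^n\le1$ on $I$. Conversely, Lemma \ref{dim} shows that Gabor fields over $I$ exist under this condition.

\begin{thm}\label{sets}
Let $I\subset\{\la\in\La:\kappa|\la|^n\le1\}$.

\smallskip\noindent
(a) Some Gabor field over $I$ is a Parseval wavelet for $\cH_1$ if and only if the sets $a^jI$ tile $\La$ and $\cP\one_I\le1$. The second condition is automatic if $n=1$ or $\kappa=1$.

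\smallskip\noindent
(b) Every Gabor field over $I$ is a Parseval wavelet for $\cH_1$ if and only if the sets $a^jI$ tile $\La$ and the integer translates of $I$ are disjoint.
\end{thm}

\begin{proof}
If some Gabor field over $I$ is a Parseval wavelet, then $\cD\one_I=1$ and $\cP\one_I\le1$ by Theorem \ref{main}. So assume from now on that the sets $a^jI$ tile $\La$. Then $\cH_1$ is the orthogonal sum of the dilates of $L^2(I\times\R^n)$. Hence $g\in L^2(I\times\R^n)$ is a Parseval wavelet exactly when $\{T_\gamma g\}$ is a Parseval frame for $L^2(I\times\R^n)$.

If $\cP\one_I\le1$, Lemma \ref{dim} provides such a $g$. Applying $(*)$ to its restrictions to $\la>0$ and to $\la<0$ shows that it is a Gabor field. If $\kappa=1$, then $\cP\one_I(\theta)\le\theta^n+(1-\theta)^n\le1$ on $(0,1)$. If $n=1$ and $\kappa\ge2$, then $I\subset[-1/2,1/2]$, and again $\cP\one_I\le1$. This proves (a).

Sufficiency in (b) follows from $(*)$. For necessity, suppose that $E\subset I\cap(0,1)$ has positive measure and that $E-1\subset I$. Take a Gabor field $g=g^++g^-$ over $I$, where $g^\pm$ is supported in $\pm\la>0$. For $y\in\R^{2n}$ define a unitary operator by $U_yf(\la,\cdot)=\pi_\la(y/\la,0)f(\la,\cdot)$. Then $T_\gamma U_y=e^{2\pi i\omega(\gamma,y)}U_yT_\gamma$, so $g^++U_yg^-$ is again a Gabor field over $I$.

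Suppose that all of these fields are Parseval wavelets. Put $f^+=\one_Eg$ and $f^-=\one_{E-1}g$. Parseval's identity gives, for every $y$,
$$
0=\langle f^+,U_yf^-\rangle=\sum_{\gamma\in\Gamma}e^{2\pi i\omega(\gamma,y)}\langle f^+,T_\gamma f^+\rangle\langle T_\gamma f^-,f^-\rangle ,
$$
and the series converges absolutely. As $y$ varies, the exponential runs through all the characters of $\bar\Gamma$. Averaging over them leaves only the terms with $\gamma\in\Gamma\cap Z$. Since $g$ has density $\one_I$, these terms add up to
$$
\kappa^2\int_E\theta^n(1-\theta)^n\,d\theta>0,
$$
which is a contradiction.
\end{proof}

For $n=1$, $\Gamma=\Z^3$ and $a=2$, part (b) is \cite[Theorem 4.6]{CM1}. In that setting, part (a) can also be obtained by restricting the Gabor field of \cite{CM2}.

\end{document}
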